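\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Rodgers--Saxl exponent for subsets of simple groups of large rank}
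\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite simple group $G$ of Lie type, of sufficiently large rank, is a product of conjugates of subsets $S_1,\dots,S_k$ as soon as $\prod_{i=1}^k|S_i|\geq|G|^{12}$.

If $G$ is linear or unitary, or if the subsets are small, then $12$ can be replaced by $4+\eps$, and the exponent $2+\eps$ suffices to cover almost all of $G$. The exponent $2$ is best possible. No exponent below $3$ suffices to cover all of $G$ in general.
\end{abstract}

\maketitle

\section{Introduction}

We start from two covering theorems. The first is due to Rodgers and Saxl \cite{RS}:

\begin{theorem}\label{t: rs}
If the sizes of conjugacy classes $C_1,\dots,C_k$ of $\SL_n(q)$ have product at least $|\SL_n(q)|^{12}$, then $C_1\cdots C_k=\SL_n(q)$.
\end{theorem}

The second, due to Gill, Pyber and Szab\'o \cite{GPS}, allows arbitrary subsets, at the price of an unspecified exponent:

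\begin{theorem}\label{t: gps}
For each $r$ there is a number $c$ with the following property. Whenever $G$ is a finite simple group of Lie type of rank $r$ and $S_1,\dots,S_k\subseteq G$ satisfy $\prod_{i=1}^k|S_i|\geq|G|^c$, we have $G=S_1^{g_1}\cdots S_k^{g_k}$ for some $g_1,\dots,g_k\in G$.
\end{theorem}

It was conjectured in \cite{GPS} that one value of $c$ serves for all non-abelian finite simple groups. Mar\'oti and Pyber \cite{MP} proved this for normal subsets, and asked for a small constant like that of Theorem~\ref{t: rs}. The general conjecture follows from the recent proof of the Liebeck--Nikolov--Shalev conjecture \cite{LNS}: one combines the growth theorems of Lifshitz \cite[Theorems 1.4 and 1.5]{Lif} with the covering theorem of Gill, Lifshitz, Pyber and Szab\'o \cite[Theorem 1.3]{GLPS}. None of these papers gives a value for $c$.

Our main result is that, in large rank, the exponent of Rodgers and Saxl works for all subsets:

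\begin{theorem}\label{t: twelve}
There is an integer $r_0$ such that the following holds. Let $G$ be a finite simple group of Lie type of rank at least $r_0$, and let $S_1,\dots,S_k\subseteq G$ satisfy $\prod_{i=1}^k|S_i|\geq|G|^{12}$. Then $G=S_1^{g_1}\cdots S_k^{g_k}$ for some $g_1,\dots,g_k\in G$.
\end{theorem}

In two broad situations we can say considerably more.

\begin{theorem}\label{t: sharp}
For every $\eps>0$ there are $r_0$ and $\alpha>0$ such that the following holds. Let $G$ be a finite simple group of Lie type of rank at least $r_0$, and let $S_1,\dots,S_k\subseteq G$. Suppose that $G$ is $\PSL_n(q)$ or $\PSU_n(q)$, or else that $|S_i|\leq|G|^\alpha$ for all $i$.
\begin{enumerate}
\item If $\prod_{i=1}^k|S_i|\geq|G|^{4+\eps}$, then $G=S_1^{g_1}\cdots S_k^{g_k}$ for some $g_1,\dots,g_k\in G$.
\item If $\prod_{i=1}^k|S_i|\geq|G|^{2+\eps}$, then $|S_1^{g_1}\cdots S_k^{g_k}|\geq(1-\eps)|G|$ for some $g_1,\dots,g_k\in G$.
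\end{enumerate}
\end{theorem}

For normal subsets the $g_i$ can be omitted. Thus Theorem~\ref{t: twelve} answers the question of Mar\'oti and Pyber for groups of Lie type of large rank, and Theorem~\ref{t: sharp} lowers the Rodgers--Saxl exponent for $\PSL_n(q)$ when $n$ is large. Taking all the $S_i$ equal gives explicit constants in the Liebeck--Nikolov--Shalev conjecture.

The next result measures how much room is left. It shows that Theorem~\ref{t: sharp}(2) is optimal, under either hypothesis.

\begin{theorem}\label{t: lower}
Let $\eps>0$. Every finite simple group $G$ of Lie type of sufficiently large rank has
\begin{enumerate}
\item conjugacy classes $C_i$ of size at most $|G|^\eps$ with $\prod|C_i|\geq|G|^{2-\eps}$ and $|C_1\cdots C_k|\leq\eps|G|$;
\item conjugacy classes $C_i$ with $\prod|C_i|\geq|G|^{3-\eps}$ and $C_1\cdots C_k\neq G$.
\end{enumerate}
\end{theorem}

For covering the whole group, then, the best exponent in large rank lies asymptotically between $3$ and $4$ for linear and unitary groups, and between $3$ and $12$ for the others. We have not closed these gaps, we do not compute $r_0$, and we say nothing new about bounded rank or alternating groups. We expect the lower bound to be the truth:

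\begin{conjecture}
Let $\eps>0$, and let $G$ be a sufficiently large non-abelian finite simple group. If $S_1,\dots,S_k\subseteq G$ and $\prod_{i=1}^k|S_i|\geq|G|^{3+\eps}$, then $G=S_1^{g_1}\cdots S_k^{g_k}$ for some $g_1,\dots,g_k\in G$.
\end{conjecture}

As in \cite{GLPS,Lif}, we choose the $g_i$ at random, and this leads us to the average of $\chi(x^{-1}x')$ over $x,x'\in S_i$. Lifshitz estimates this average by means of the character bound of Larsen and Tiep \cite{LT}. We need two sharper ingredients. One is a set of character bounds with good exponents (Propositions~\ref{p: small}, \ref{p: green} and \ref{p: bilinear}). The other is an asymptotically optimal estimate for how often two elements of a subset are close in the rank metric (Proposition~\ref{p: spread}).

\subsection{Structure of the paper}
We collect the tools in \S\ref{s: background}. The character bounds are proved in \S\ref{s: small} for elements of small support, in \S\ref{s: linear} for linear and unitary groups, and in \S\ref{s: bilinear} for symplectic and orthogonal groups. In \S\ref{s: sets} we pass from elements to subsets, and in \S\ref{s: proof} we deduce the three theorems.

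\section{Necessary background}\label{s: background}

Since the rank is large, $G=H/Z(H)$, where $H$ is one of $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ and $\Omega^\pm_n(q)$; in the last case $q$ is odd if $n$ is odd. Let $V=\F^n$ be the natural module, so that $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. Let $I$ be the full isometry group of $V$, with $I=\GL_n(q)$ in the linear case. Put
\[
Q=\begin{cases}q^2&\text{in the linear and unitary cases,}\\ q&\text{in the symplectic and orthogonal cases,}\end{cases}
\qquad N=Q^{n^2/2}.
\]
Then $|I:H|\leq Q^2$, and both $|G|$ and $|H|$ equal $N^{1+O(1/n)}$. Asymptotic notation refers to $n\to\infty$, and is uniform in $q$ and in all elements, characters and subsets. Random choices are uniform, conjugates are $H$-conjugates, and $x_+=\max\{x,0\}$.

For $g\in I$ we define
\[
e_1(g)=\tfrac1n\dim\ker(g-1),\qquad e(g)=\tfrac1n\max_{\lambda\in\overline\F}\dim\ker(g-\lambda),\qquad \rho(g)=1-e(g).
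\]
The integer $n\rho(g)$ is the \emph{support} of $g$.

The centralizer of $g$ in $\GL_n(\overline\F)$ has dimension at most $n^2e(g)$. In a symplectic or orthogonal group the dimension is half as large, up to $O(n)$. The first part of the next result follows from this; see \cite{LSe,Wall}. The other parts are from \cite{LaS} and \cite[Theorem 1.2]{LSh}.

\begin{prop}\label{p: standard}
The following hold.
\begin{enumerate}
\item For $g\in H$ we have $|C_H(g)|\leq N^{e(g)+o(1)}$. Hence $|\chi(g)|\leq N^{e(g)/2+o(1)}$ for all $\chi\in\Irr(H)$.
\item If $n$ is large, every non-trivial $\chi\in\Irr(H)$ has $\chi(1)\geq Q^{n/4}$.
\item For fixed $t>0$, we have $\sum_{1\neq\chi\in\Irr(G)}\chi(1)^{-t}=o(1)$.
\end{enumerate}
\end{prop}

We also need theorems of Guralnick, Larsen and Tiep \cite[Theorem 1.3]{GLT2} and of Larsen and Tiep \cite[Theorem A]{LT}. We have used Proposition~\ref{p: standard}(1) to state them in terms of $e(g)$.

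\begin{prop}\label{p: glt}
For every $\eps>0$ there is $0<\eta<1$ such that, for $n$ large, $g\in H$ and $\chi\in\Irr(H)$:
\begin{enumerate}
\item if $e(g)\leq\eta$, then $|\chi(g)|\leq\chi(1)^\eps$;
\item if $\rho(g)\geq\eps$, then $|\chi(g)|\leq\chi(1)^{1-\eta}$.
\end{enumerate}
\end{prop}

The next lemma concerns a random element of $I$. For a random element of $H$, the probability of any event is larger by a factor of at most $Q^2$.

\begin{lem}\label{l: witt}
Let $x\in I$ be random.
\begin{enumerate}
\item Suppose that $V$ carries a form and that $v_1,\dots,v_i$ are linearly independent. Given $xv_1,\dots,xv_{i-1}$, each value of $xv_i$ has probability at most $Q^{-(n-i-2)}$.
\item In the linear case, $x$ takes prescribed values on $i_1$ independent vectors and $i_2$ independent covectors with probability at most $4q^{-n(i_1+i_2)+i_1i_2}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take a linear functional $\phi$ that vanishes on $v_1,\dots,v_{i-1}$ and has $\phi(v_i)=1$. Consider the vectors $v$ with $\phi(v)=1$ that have the same norm as $v_i$ and the same inner products with $v_1,\dots,v_{i-1}$. By Witt's theorem they lie in the orbit of $v_i$ under the stabilizer of $v_1,\dots,v_{i-1}$. By Warning's theorem \cite[Theorem 6.11]{LN}, applied over $\F_q$, there are at least $Q^{n-i-2}$ of them.

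For (2), the stabilizer lies in an affine space of matrices of dimension $(n-i_1)(n-i_2)$, and $|I|\geq q^{n^2}/4$.
\end{proof}

Call a random variable $z$ with values in $H$ \emph{positive} if $\E\,\pi(z)$ is positive semidefinite for every unitary representation $\pi$ of $H$. One example is $x^{-1}x'$, with $x,x'$ independent and identically distributed. Another is a product of independent random conjugates of $g$ and $g^{-1}$, with equally many of each. For a positive variable, the eigenvalue $1$ controls all the others:

\begin{lem}\label{l: eigen}
Let $z$ be positive, let $\lambda\in\overline\F^\times$ have degree $d$ over $\F$, and let $J\geq0$ be a multiple of $d$. Then
\[
\E\,|\F|^{J\dim\ker(z-\lambda)}\leq\E\,|\F|^{J\dim\ker(z-1)}.
\]
\end{lem}
\begin{proof}
Let $h\in\GL_J(\F)$ have the same minimal polynomial as $\lambda$. The number of $n\times J$ matrices $X$ over $\F$ with $zX=Xh$ is $|\F|^{J\dim\ker(z-\lambda)}$. So, on the permutation module spanned by all $X$, the left-hand side is the trace of $\E\,\pi(z)$ times a unitary operator. The right-hand side is the trace of $\E\,\pi(z)$.
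\end{proof}

\begin{corollary}\label{c: tails}
Let $z$ be positive. Let $\tau$ be a convex function on $[0,1]$ with $\tau(0)\leq0$ and $0\leq\tau'\leq2$. If $\Pr[e_1(z)\geq f]\leq N^{-\tau(f)+o(1)}$ for all $f$, then also $\Pr[e(z)\geq f]\leq N^{-\tau(f)+o(1)}$ for all $f$.
\end{corollary}
\begin{proof}
Fix an integer $K$. If $f<1/K$, then $\tau(f)\leq2/K$, and the claim is trivial up to a factor $N^{2/K}$.

Suppose that $f\geq1/K$, and put $\beta=\tau'(f)$. By convexity, $\E\,N^{\beta e_1(z)}\leq N^{\beta f-\tau(f)+o(1)}$. Choose a multiple $J$ of $K!$ with $|\F|^{Jn}=N^{\beta+o(1)}$. An eigenvalue whose eigenspace has dimension at least $fn$ has degree at most $K$, so there are at most $Q^{K+1}$ candidates. Apply Lemma~\ref{l: eigen} and Markov's inequality to each of them. Since $K$ is arbitrary, the result follows.
\end{proof}

For a non-empty set $T\subseteq G$ and $\chi\in\Irr(G)$, afforded by a unitary representation $\pi$, put
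\[
r_T(\chi)=\frac{\E_{x,x'\in T}\,\chi(x^{-1}x')}{\chi(1)}=\frac{\|\E_{x\in T}\,\pi(x)\|^2}{\chi(1)},
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Thus $r_T(\chi)\geq0$, and by Plancherel's formula
\begin{equation}\label{e: plancherel}
\sum_\chi\chi(1)^2r_T(\chi)=|G|/|T|.
\end{equation}
The following is a form of the generalized Frobenius formula of \cite{GLPS}.

\begin{lem}\label{l: frobenius}
Let $T_1,\dots,T_k\subseteq G$ be non-empty, and put $r(\chi)=\prod_ir_{T_i}(\chi)$.
\begin{enumerate}
\item If $\sum_{\chi\neq1}\chi(1)^2r(\chi)^{1/2}<1$, then some product $T_1^{g_1}\cdots T_k^{g_k}$ equals $G$.
\item Some product $T_1^{g_1}\cdots T_k^{g_k}$ omits at most $|G|\sum_{\chi\neq1}\chi(1)^2r(\chi)$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
Choose the $g_i$ independently at random, and let $P_\chi=\prod_i\E_{x\in T_i}\pi(x^{g_i})$. Schur's lemma, applied to one factor at a time, gives $\E\|P_\chi\|^2=\chi(1)r(\chi)$. The function $F(h)=\sum_\chi\chi(1)\tr(P_\chi\pi(h)^{-1})$ is supported on $T_1^{g_1}\cdots T_k^{g_k}$. Moreover
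\[
\max_h|F(h)-1|\leq\sum_{\chi\neq1}\chi(1)^{3/2}\|P_\chi\|,\qquad \E_h|F(h)-1|^2=\sum_{\chi\neq1}\chi(1)\|P_\chi\|^2.
\]
Now take expectations over the $g_i$.
\end{proof}

\section{Elements of small support}\label{s: small}

Here we bound a character value by studying a product of random conjugates, a strategy introduced in \cite{LT}. We follow the dimension of the fixed space along the product. For transvections in $\SL_n(q)$, this random walk was analysed by Hildebrand \cite{Hil}.

\begin{lem}\label{l: chain}
Let $z,g_1,\dots,g_k\in I$, and put $r_j=\rank(g_j-1)$. Suppose that $1\leq r_j\leq\gamma n$ and $\sum r_j=\sigma n$, where $\sigma\leq3$. Let $y_j$ be independent random conjugates of the $g_j$. Then, for each $f$,
\[
\log_N\Pr[e_1(zy_1\cdots y_k)=f]\leq\tfrac14\big(e_1(z)+f-\sigma\big)_+^2-f^2+O(\gamma),
\]
with an absolute implied constant.
\end{lem}
\begin{proof}
Let $z_j=zy_1\cdots y_j$ and $F_j=\dim\ker(z_j-1)$. Write $F_j=F_{j-1}-r_j+2d_j$, so that $d_j\in\frac12\mathbb{Z}$ and $0\leq d_j\leq r_j$. We claim that, given $z_{j-1}$,
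\begin{equation}\label{e: step}
\Pr[d_j=d]\leq Q^{-dF_{j-1}+O(r_j^2)}.
\end{equation}
Put $A=y_j-1$ and $B=z_{j-1}^{-1}-1$, so that $\rank(z_j-1)=\rank(A-B)$. Sylvester's inequality gives
\[
\rank(A-B)\geq\rank A+\rank B-i_1-i_2,
\]
where $i_1$ and $i_2$ are the dimensions of the intersections of the column spaces and of the row spaces. Hence $i_1+i_2\geq2d_j$.

If $V$ carries a form, then $\im(g-1)=\ker(g-1)^\perp$ for all $g\in I$, so $i_1=i_2$. The conjugating element must therefore carry some independent $i$-tuple in $\im(g_j-1)$ into $\im B$, where $i=\lceil d\rceil$. There are at most $Q^{i(r_j+n-F_{j-1})}$ choices for the tuple and its image. By Lemma~\ref{l: witt}(1), each has probability at most $Q^{-ni+O(r_j^2)}$. This gives \eqref{e: step}. In the linear case, make the same count with $i_1$ vectors and $i_2$ covectors, and use Lemma~\ref{l: witt}(2).

Now fix a sequence $(d_j)$ for which $F_k=fn$, and put $D_j=d_j+\dots+d_k$. Since $d_i\leq r_i$, we have $F_{j-1}\geq(fn-D_j)_+$. Therefore
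\[
\sum_jd_jF_{j-1}\geq\int_0^{D_1}(fn-x)_+\,dx-\sum_jd_j^2=\tfrac12\big(f^2n^2-(fn-D_1)_+^2\big)-\sum_jd_j^2.
\]
Here $fn-D_1=\frac12(e_1(z)+f-\sigma)n$ and $\sum r_j^2\leq3\gamma n^2$. Multiply the bounds \eqref{e: step}, and sum over the at most $\prod(2r_j+1)$ sequences.
\end{proof}

\begin{prop}\label{p: small}
For every $\eps>0$ there is $\rho_0>0$ such that, for $n$ large, $\chi\in\Irr(H)$ and $g\in H$ with $\rho(g)\leq\rho_0$,
\[
|\chi(g)|\leq\chi(1)^{1-(1-\eps)\rho(g)}.
\]
\end{prop}
\begin{proof}
We may assume that $\chi\neq1$ and $\rho=\rho(g)>0$. Take $\eta$ from Proposition~\ref{p: glt}(1), applied with $\eps/4$. We will take $\rho_0$ to be small in terms of $\eps$ and $\eta$.

Let $z$ be the product of $k$ random conjugates of $g$ and $k$ random conjugates of $g^{-1}$. For $\varphi\in\Irr(H)$ we have $\E\,\varphi(z)=\varphi(1)|\varphi(g)/\varphi(1)|^{2k}$. As $\rho<1/2$, the eigenvalue $\lambda$ of $g$ with the largest eigenspace is a scalar in $I$. Replacing $g$ by $\lambda^{-1}g$ does not change $z$. So Lemma~\ref{l: chain} applies, with $\gamma=\rho_0$ and $\sigma=2k\rho$.

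Suppose first that $\chi(1)\geq N^{\eta^2/2}$, and take $k=\lceil1/\rho\rceil$. Then $\sigma\geq2$, and
\[
\chi(1)^2\,|\chi(g)/\chi(1)|^{2k}\leq|H|\Pr[z=1]\leq N^{O(\rho_0)}\leq\chi(1)^\eps.
\]
Since $1/k\geq\rho/(1+\rho)$, the result follows.

Suppose instead that $\chi(1)<N^{\eta^2/2}$, and take $k=\lceil1/(2\rho)\rceil$. Then $\sigma\geq1$, so $\Pr[e_1(z)\geq f]\leq N^{-3f^2/4+O(\rho_0)}$ for all $f$. By Corollary~\ref{c: tails}, $\Pr[e(z)\geq\eta]\leq N^{-\eta^2/2}\leq1/\chi(1)$. Therefore
\[
\chi(1)\,|\chi(g)/\chi(1)|^{2k}=\E\,\chi(z)\leq\chi(1)^{\eps/4}+1\leq\chi(1)^{\eps/2}.
\]
Since $1/(2k)\geq\rho/(1+2\rho)$, the result follows again.
\end{proof}

\section{Linear and unitary groups}\label{s: linear}

In this section $I$ is $\GL_n(q)$ or $\GU_n(q)$, and $N=q^{n^2}$. Sharp character bounds for elements whose centralizer lies in a proper Levi subgroup were proved in \cite{BLST,TT}. We need a bound for all elements. The numerical inequality at the end of our proof is a version of the estimate for Levi subgroups of $\GL_n$ in \cite{BLST}.

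We first recall the character table of $I$. Put $\mathsf q=q$ for $\GL_n(q)$ and $\mathsf q=-q$ for $\GU_n(q)$. The group $W=\Sym(n)$ acts on $(\overline\F^\times)^n$, and we write $W_s$ for the stabilizer of $s$. The maximal tori of $I$ are the groups $T_w=\{t\mid w(t^{\mathsf q})=t\}$, for $w\in W$. Each $s\in T_w$ determines a linear character $\theta_{w,s}$ of $T_w$, and hence a Deligne--Lusztig character $R_{w,s}$. The value $\theta_{w,s}(t)$ depends only on $s$ and $t$, since it is a function of the determinants of $t$ on the eigenspaces of $s$.

\smallskip
(A) By \cite{LuS}, every $\chi\in\Irr(I)$ has the form
\[
\chi=\pm|W_s|^{-1}\sum_{w:\ s\in T_w}\tilde\zeta(w)R_{w,s},
\]
where $\zeta\in\Irr(W_s)$, and $\tilde\zeta$ extends $\zeta$ to the group generated by the elements $w$ in the sum. Let $\mu_1,\mu_2,\dots$ be the parts of all the partitions labelling $\zeta$. Then $\zeta$ has a non-zero vector fixed by a Young subgroup $W_\mu\leq W_s$ with orbit sizes $\mu_k$. The hook formula gives $\chi(1)\geq q^{(n^2-\sum\mu_k^2)/2-O(n)}$.

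(B) Let $g\in I$, and let $t$ be an ordering of its $n$ eigenvalues. Let $\cH_t=\bigoplus_i\cH^i_t$ be the tensor product, over the distinct eigenvalues, of the graded Springer representations attached to the Jordan types of $g$. This is a $W_t$-module of dimension at most $n!$. Any $w$ with $t\in T_w$ acts on it, permuting the factors. By \cite[Theorem 4.2]{DL} and the description of Green functions in \cite{HS,Kaw},
\[
R_{w,s}(g)=\sum_{t}\theta_{w,s}(t)\sum_i\mathsf q^i\tr(w,\cH^i_t),
\]
where $t$ runs over the orderings that lie in $T_w$.

(C) For one eigenvalue, with Jordan type $\nu$, the graded dimension of the invariants of a Young subgroup is the polynomial that counts invariant flags of the corresponding type. This is a sum of Hall polynomials, one for each list $(\nu_k)$ of Jordan types on the quotients of the flag. Such a polynomial vanishes unless $\sum_k\nu_k'$ dominates $\nu'$, and it has degree at most $\frac12(\|\nu'\|^2-\sum_k\|\nu'_k\|^2)$. Here a prime denotes the conjugate partition and $\|\cdot\|$ is the Euclidean norm. See \cite[Chapters II and III]{Mac}.

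\begin{prop}\label{p: green}
For all $\chi\in\Irr(I)$ and $g\in I$ we have $|\chi(g)|\leq N^{o(1)}\chi(1)^{e(g)}$.
\end{prop}
\begin{proof}
Substitute (B) into (A), and fix $t$ and $i$. The elements $w$ with $s,t\in T_w$, if there are any, form a coset of $X=W_s\cap W_t$. The sum of $\tilde\zeta(w)\tr(w,\cH^i_t)$ over this coset vanishes unless $X$ has a non-zero fixed vector on $\zeta\otimes\cH^i_t$. It follows that $|\chi(g)|\leq(n!)^3q^i$, where $i$ is the largest degree in which such a vector exists for some $t$. By the degree bound in (A), it suffices to prove that
\begin{equation}\label{e: degree}
2i\leq e(g)\Big(n^2-\sum\mu_k^2\Big).
\end{equation}

The character $\zeta$ occurs in the permutation character of $W_s$ on the cosets of $W_\mu$. By Mackey's formula, $\cH^i_t$ therefore has a non-zero vector fixed by $W_t\cap W_\mu^x$, for some $x\in W_s$.

Let $c=(c_j)$ list the column lengths of the Jordan types of $g$, for all eigenvalues, padded with zeros. Then $\sum c_j=n$ and $c_j\leq ne(g)$. By (C), there are non-negative vectors $c^{(k)}$, with entry sums $\mu_k$, such that $\sum_kc^{(k)}$ majorizes $c$ and $2i\leq\|c\|^2-\sum_k\|c^{(k)}\|^2$.

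Choose a doubly stochastic matrix $P$ with $c=P\sum_kc^{(k)}$, and put $M_k=Pc^{(k)}$. Then $\|M_k\|\leq\|c^{(k)}\|$, $\sum_kM_{kj}=c_j$ and $\sum_jM_{kj}=\mu_k$. Summing over the $j$ with $c_j>0$, we obtain
\[
2i\leq\sum_jc_j\Big(c_j-\sum_k\frac{M_{kj}^2}{c_j}\Big)\leq ne(g)\Big(n-\sum_{k,j}\frac{M_{kj}^2}{c_j}\Big)\leq ne(g)\Big(n-\sum_k\frac{\mu_k^2}{n}\Big).
\]
The second step holds because each bracket is non-negative, and the third is the Cauchy--Schwarz inequality. This proves \eqref{e: degree}.
\end{proof}

\begin{corollary}\label{c: linear}
Let $0<\eps<1/2$ and let $n$ be large. Every non-trivial $\chi\in\Irr(H)$ is a constituent of a character $\Theta$ of $H$ such that $|\Theta(g)|\leq\chi(1)^{1-\rho(g)+\eps}$ for all $g\in H$.
\end{corollary}
\begin{proof}
If $\chi(1)\geq N^{\eps/4}$, let $\Theta$ be the restriction of an irreducible character of $I$ lying over $\chi$. Then $\Theta(1)\leq n\chi(1)$, and Proposition~\ref{p: green} applies.

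Otherwise, consider the Weil character $\omega$, which satisfies $|\omega(g)|=q^{ne_1(g)}$. Let $j$ be minimal such that $\chi$ occurs in $\omega^j$. By the degree bounds in \cite[\S1]{GLT1}, we have $\chi(1)\geq q^{j(n-j)}/(2q+2)$, and $\chi(1)\geq q^{n^2/4-4}$ if $j\geq n/2$. Hence $j\leq(\eps/2+o(1))n$, and so $q^{nj}\leq\chi(1)^{1+\eps}$. Take $\Theta=\omega^j$.
\end{proof}

\section{Symplectic and orthogonal groups}\label{s: bilinear}

In this section $H$ is symplectic or orthogonal, so that $Q=q$. We begin with the product of two conjugates of an element of arbitrary support.

\begin{lem}\label{l: two}
Let $g\in H$ and put $D=(2e(g)-1)_+$. Let $z$ be the product of independent random conjugates of $g^{-1}$ and $g$. Then, for $0\leq f\leq1$,
\[
\Pr[e_1(z)\geq f]\leq\Pr[e(z)\geq f]\leq N^{o(1)}\min\big\{N^{-D(f-D)},\,N^{D^2-4f^2/9}\big\}.
\]
\end{lem}
\begin{proof}
By Corollary~\ref{c: tails} it is enough to bound $\Pr[e_1(z)\geq f]$. This equals $\Pr[\dim E\geq fn]$, where $E=\ker(g^x-g)$ and $x\in H$ is random. We show that, whenever $0\leq l\leq f/2$ and $f-l\geq D$,
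\begin{equation}\label{e: two}
\Pr[\dim E\geq fn]\leq N^{D^2-(f-l)^2+o(1)}+N^{-2l(f-l)+o(1)}.
\end{equation}
The choices $l=(f-D)/2$ and $l=f/3$ then give the two bounds. When one of these choices is not permitted, the corresponding bound is trivial.

First consider the event that $\dim(E\cap\ker(g-\lambda))\geq(f-l)n$ for some $\lambda\in\F$. Enlarge $\ker(g-\lambda)$ to a subspace $A$ of dimension $k=\lceil(1+D)n/2\rceil$. Then $\dim(A\cap x^{-1}A)\geq(f-l)n$. So $A^\perp\cap x^{-1}A^\perp$ contains a subspace of dimension $i$, for an integer $i=(f-l-D)n+O(1)$ that does not depend on $x$. There are at most $4q^{i(n-k-i)}$ subspaces of dimension $i$ in $A^\perp$. By Lemma~\ref{l: witt}, $x$ maps a given one into $A^\perp$ with probability at most $q^{-ik+i^2/2+O(n)}$. The event therefore has probability at most $q^{-iDn-i^2/2+O(n)}$, which is the first term of \eqref{e: two}.

Now suppose that this event fails and that $\dim E\geq fn$. Put $L=\lfloor ln\rfloor-3$; if $L\leq0$, then \eqref{e: two} is trivial. Call $(v_1,\dots,v_L)$ \emph{free} if $v_1,gv_1,\dots,v_L,gv_L$ are linearly independent. For a random tuple in $E^L$, consider the possible relations $\sum a_iv_i+g\sum b_iv_i=0$.
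\begin{itemize}
\item There are at most $q^{2L}$ with $a$ and $b$ linearly independent, and each has probability at most $q^{-fn}$.
\item Up to scalars there are at most $3q^L$ others. Each requires a random vector of $E$ to be zero or to lie in a given eigenspace of $g$, so it has probability at most $q^{-ln}$.
\end{itemize}
As $q^{-6}+3q^{-3}<\frac12$, there are at least $\frac12q^{fnL}$ free tuples in $E^L$.

On the other hand, a fixed free tuple lies in $E^L$ only if $xgv_i=gxv_i$ for all $i$. Reveal $xv_1,xgv_1,xv_2,\dots$ in turn. Every second value is prescribed by the one before it, so by Lemma~\ref{l: witt} the probability is at most $q^{-nL+L^2+O(n)}$. The expected number of free tuples in $E^L$ is thus at most $q^{L^2+O(n)}$. Markov's inequality gives the second term of \eqref{e: two}.
\end{proof}

For characters of moderate degree we combine this with the rank of a character on an abelian unipotent subgroup, a notion studied by Gurevich and Howe \cite{GH}.

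\begin{lem}\label{l: rank}
Let $\chi\in\Irr(H)$, with $\chi(1)=N^\delta$ and $\delta\leq0.245$. If $n$ is large, there is $\theta\in[0,0.44]$ such that $\delta\geq\theta(1-\theta)-o(1)$ and, for all $g\in H$,
\[
\log_N|\chi(g)|\leq\tfrac12\theta-\tfrac7{32}\theta^2+\tfrac12D^2+o(1),\qquad\text{where }D=(2e(g)-1)_+.
\]
\end{lem}
\begin{proof}
Let $A$ be a maximal totally singular subspace, of dimension $m\geq n/2-1$. For $v,w\in A$ define $u_{v,w}\in H$ by $x\mapsto x+(x,v)w\pm(x,w)v$, with the plus sign in the symplectic case. These elements generate an abelian group $U$, normalized by a copy of $\SL(A)$. Fix a non-trivial additive character $\psi$ of $\F$. The characters of $U$ are the maps $u_{v,w}\mapsto\psi(\xi(v,w))$, where $\xi$ is a bilinear form on $A$. This form is symmetric if $H$ is symplectic and $q$ is odd, and alternating otherwise.

Let $j=\theta n$ be the largest rank of a form $\xi$ occurring in $\chi|_U$. The $\SL(A)$-orbit of such a form has size at least $q^{mj-j^2/2-O(n)}$, so $\delta\geq\theta(1-\theta)-o(1)$. Since $\theta\leq1/2$, this forces $\theta\leq0.44$.

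The average of $\psi(\xi(v,w))$ over $v,w\in A$ is $q^{-\rank\xi}$. For independent $v$ and $w$, the elements $u_{v,w}$ are all conjugate to one real element $u$, with $\rank(u-1)=2$. The dependent pairs have density at most $2q^{1-m}$. Hence
\[
\chi(u)/\chi(1)\geq q^{-j}-2q^{1-m}\geq\tfrac12q^{-j}.
\]

Put $t=7\theta/8$, and choose an even integer $k$ with $2k=(1-t)n+O(1)$. Let $z$ be as in Lemma~\ref{l: two}, and let $u_1,\dots,u_k$ be independent random conjugates of $u$. Then
\[
\sum_{\varphi\in\Irr(H)}|\varphi(g)|^2\Big(\frac{\varphi(u)}{\varphi(1)}\Big)^k=|H|\Pr[zu_1\cdots u_k=1].
\]
All terms on the left are non-negative, and the term for $\chi$ is at least $|\chi(g)|^2N^{-\theta(1-t)-o(1)}$. To bound the right-hand side, condition on $e_1(z)=f$, and apply Lemmas~\ref{l: chain} and \ref{l: two}. We obtain
\[
2\log_N|\chi(g)|\leq\theta(1-t)+\max_f\Big(\tfrac14(f+t)^2-\tfrac49f^2\Big)+D^2+o(1).
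\]
The maximum is at most $\frac47t^2$, and $\theta(1-t)+\frac47t^2=\theta-\frac7{16}\theta^2$.
\end{proof}

\begin{prop}\label{p: bilinear}
Let $\kappa=0.34$. For all non-trivial $\chi\in\Irr(H)$ and all $g\in H$ we have
\[
|\chi(g)|\leq\chi(1)^{1-\kappa\rho(g)+o(1)}.
\]
\end{prop}
\begin{proof}
Write $\chi(1)=N^\delta$, so that $\delta\leq\frac12+o(1)$. Let $\Delta$ be the least number such that $|\chi(h)|\leq\chi(1)^{1-\kappa\rho(h)+\Delta}$ for all $h\in H$, and let $g$ give equality. We must show that $\Delta\leq o(1)$.

Put $e=e(g)$, and take $D$ and $z$ as in Lemma~\ref{l: two}. Then
\begin{equation}\label{e: square}
|\chi(g)|^2=\chi(1)\,\E\,\chi(z).
\end{equation}
Take $\eta$ from Proposition~\ref{p: glt}(1), applied with $1/10$, and put $\delta_0=\eta^2/3$.

\emph{Case 1: $D\geq\kappa\max\{\delta,\delta_0\}$.} Raise the first bound of Lemma~\ref{l: two} to the power $\kappa\delta/D\leq1$. Since $D\geq\kappa\delta_0$, we get $\Pr[e(z)\geq f]\leq\chi(1)^{-\kappa(f-D)+o(1)}$. There are at most $n=\chi(1)^{o(1)}$ possible values of $e(z)$, so $\E\,\chi(1)^{\kappa e(z)}\leq\chi(1)^{\kappa D+o(1)}$. As $2\rho(g)=1-D$, equation \eqref{e: square} now gives
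\[
2-\kappa(1-D)+2\Delta\leq2-\kappa(1-D)+\Delta+o(1),
\]
as required.

\emph{Case 2: $\delta\leq\delta_0$ and $D<\kappa\delta_0$.} The second bound of Lemma~\ref{l: two} gives $\Pr[e(z)\geq\eta]\leq N^{-\delta_0}\leq1/\chi(1)$. By \eqref{e: square}, $|\chi(g)|^2\leq\chi(1)(\chi(1)^{1/10}+1)$. Hence $|\chi(g)|\leq\chi(1)^{0.6}$, which suffices.

\emph{Case 3: $\delta>\delta_0$ and $D<\kappa\delta$.} Put $\ell(x)=\delta(1-\kappa+\kappa x)$. Since $\delta>\delta_0$, it is enough to show that $\log_N|\chi(g)|\leq\ell(e)+o(1)$. Note that $e\leq0.6$, and that $\log_N|\chi(g)|\leq e/2+o(1)$ by Proposition~\ref{p: standard}(1). If $\delta\geq0.35$, then $e/2\leq\ell(e)$ and we are done. Otherwise, we will find $b\in[0,\frac14]$ with
\begin{equation}\label{e: b}
b\leq\ell(2b)+o(1)\qquad\text{and}\qquad\log_N|\chi(g)|\leq b+\tfrac12D^2+o(1).
\end{equation}
This is enough. Indeed, ignoring the terms $o(1)$: if $e\leq2b$, then $e/2\leq\ell(e)$ by linearity; if $2b\leq e\leq\frac12$, then $b\leq\ell(e)$ and $D=0$; and if $e>\frac12$, then $b+\frac12D^2\leq\ell(\frac12)+\frac12\kappa\delta D=\ell(e)$.

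Suppose that $0.245\leq\delta\leq0.35$. By \eqref{e: square}, Proposition~\ref{p: standard}(1) and Lemma~\ref{l: two},
\[
2\log_N|\chi(g)|\leq\delta+\max_f\big(\tfrac12f-\tfrac49f^2\big)+D^2+o(1)=\delta+\tfrac9{64}+D^2+o(1).
\]
Take $b=\frac12\delta+\frac9{128}<\frac14$. The quantity $\ell(2b)-b=\delta(0.66+0.68b)-b$ increases with $\delta$, and it is positive at $\delta=0.245$. So \eqref{e: b} holds.

Finally suppose that $\delta\leq0.245$. Take $\theta$ from Lemma~\ref{l: rank}, and put $b=\frac12\theta-\frac7{32}\theta^2$. Then $b\geq0.4\theta$, so $\ell(2b)\geq\theta(1-\theta)(0.66+0.27\theta)-o(1)$. The inequality
\[
(1-\theta)(0.66+0.27\theta)\geq\tfrac12-\tfrac7{32}\theta
\]
holds at $\theta=0$ and at $\theta=0.44$, and hence in between, by concavity. So \eqref{e: b} holds here too.
\end{proof}

\section{From elements to subsets}\label{s: sets}

We return to a general classical group. We lift subsets of $G$ to $H$ by choosing one preimage of each element. The next result says, roughly, that the differences $x^{-1}x'$ in a set of size $|G|^a$ usually have support at least $an$, and it bounds the frequency of the exceptions. The pointwise stabilizer in $\SL_n(q)$ of a subspace of codimension $an$ shows that this is best possible.

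\begin{prop}\label{p: spread}
Fix $0<\eps<1/10$ and let $n$ be large. Every $S\subseteq G$ with $|S|\geq2$ has a subset $T$, of size $N^a\geq|S|^{1-\eps}$ with $a\leq1-\eps/2$, such that the following holds. If $y=x^{-1}x'$ for independent random $x,x'\in T$, then
\[
\E\,N^{-\beta\rho(y)}\leq|T|^{-(1-\eps)\beta}\qquad\text{for all }0\leq\beta\leq\min\{\tfrac12,1-a\}.
\]
\end{prop}
\begin{proof}
Suppose first that $|S|<Q^{n/10}$, and take $T=S$. If $x\neq x'$, then $\rho(y)\geq1/n$. So $\E\,N^{-\rho(y)/2}\leq|T|^{-1}+Q^{-n/4}\leq|T|^{-1/2}$, and Jensen's inequality deals with smaller $\beta$. From now on assume that $|S|\geq Q^{n/10}$.

\emph{Passing to an additive group.} Let $\cM$ be the additive group of $n\times n$ matrices over $\F$ that are arbitrary, hermitian, symmetric or alternating, according as $H$ is linear, unitary, symplectic or orthogonal. We claim that at least a fifth of $S$ can be embedded in $\cM$ in a way that preserves $\rank(x-x')$. In the linear case this is clear.

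In the other cases, give $V\oplus V$ the difference of the forms on its two summands. The graphs of the elements of $S$ are maximal totally singular subspaces, and the graphs of $x$ and $x'$ meet in dimension $n-\rank(x-x')$. The maximal totally singular subspaces complementary to a given one, $L$, are parametrized by $\cM$, and the dimension of an intersection is the corank of the difference; see \cite[\S\S9.4, 9.5]{BCN}. A random $L$ is complementary to a given graph with probability at least $\prod_{i\geq0}(1+2^{-i})^{-1}>\frac15$. The claim follows.

Choose $T$ inside the embedded part of $S$, with $|S|^{1-\eps}\leq|T|\leq N^{1-\eps/2}$. Then $an\geq1/6$. Let $K=\lceil2/\eps\rceil$, and let $J$ be the largest multiple of $K!$ such that $t=n-2J\geq an+2$. Thus $t=an+O(1)$ and $J\geq\eps n/5$; here implied constants may depend on $\eps$. Put $E_j=\E\,Q^{-j\rank(x-x')}$. Let $s=\frac12$ in the linear case and $s=1$ otherwise.

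\emph{A recursion.} We show that
\begin{equation}\label{e: recursion}
E_J\leq2Q^{t(t+1)/2}|T|^{-1}+4Q^{-s(t+1)}E_{J-s}.
\end{equation}
Let $\psi$ be a non-trivial additive character of $\F_q$, composed with the trace in the unitary case. Choose independent random vectors $v_i,w_i\in\F^n$ for $1\leq i\leq J/s$. They define a character $\xi(Z)=\psi(\sum w_i^*Zv_i)$ of $\cM$, where $*$ is the transpose, or the conjugate transpose in the unitary case. We have $\E\,\xi(Z)=Q^{-J\rank Z}$. Therefore
\[
E_J=\E\,|\widehat T(\xi)|^2,\qquad\text{where }\widehat T(\xi)=\E_{x\in T}\,\xi(x).
\]

Suppose that $H$ is unitary, symplectic or orthogonal. The characters of $\cM$ then correspond, respectively, to hermitian, quadratic or alternating forms on the dual of $\F^n$. The $2J$ vectors define a linear map from this dual to $\F^{2J}$, and $\xi$ corresponds to the pullback of a hyperbolic form.

The number of surjective maps that give any one $\xi$ is at most $|\GU_{2J}(q)|$, $|\mathrm{O}^+_{2J}(q)|$ or $|\Sp_{2J}(q)|$, respectively. In each case this number is at most $2Q^{2Jn+t(t+1)/2}/|\cM|$. There are $Q^{2Jn}$ maps in all, and $\sum_\xi|\widehat T(\xi)|^2=|\cM|/|T|$. So the surjective maps contribute at most the first term of \eqref{e: recursion}.

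Every other map has its image in a hyperplane of $\F^{2J}$. There are at most $2Q^{2J-1}$ hyperplanes, and each contains the image with probability $Q^{-n}$. Such a hyperplane is the orthogonal sum of a line and a hyperbolic space of dimension $2J-2$. Conditional on the image lying in it, $\xi$ is therefore the product of two independent random characters, one of which is built from $J-1$ pairs of vectors. Hence $|\E\,\xi(Z)|\leq Q^{-(J-1)\rank Z}$, and the conditional mean of $|\widehat T(\xi)|^2$ is at most $E_{J-1}$. This proves \eqref{e: recursion} in these cases.

In the linear case, $\xi$ corresponds to the matrix $\sum_{i\leq2J}v_iw_i^*$. If the $v_i$ are independent and so are the $w_i$, then each matrix arises in at most $q^{4J^2}$ ways, which gives the first term. Up to scalars, there are at most $4q^{2J-1}$ possible relations among the $v_i$ or among the $w_i$, each of probability $q^{-n}$. Conditional on one of them, $\xi$ is distributed as if built from $2J-1$ pairs. This gives the second term.

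\emph{Conclusion.} By Jensen's inequality, $E_{J-s}\leq E_J^{1-s/J}$. If the second term of \eqref{e: recursion} is the larger, then, as $8^{1/s}\leq Q^3$,
\[
E_J\leq\big(8^{1/s}Q^{-t-1}\big)^J\leq Q^{-(t-2)J}\leq Q^{-anJ}.
\]
If the first is the larger, then $|T|=Q^{anJ+ant/2}$ gives
\[
E_J\leq4Q^{t(t+1-an)/2}Q^{-anJ}=Q^{-anJ+O(an)}.
\]
In both cases $E_J\leq Q^{-(1-o(1))anJ}$.

An eigenvalue of degree greater than $K$ has multiplicity less than $n/K$. Applying Lemma~\ref{l: eigen} to the other eigenvalues, and using $1-1/K\geq a$, we obtain
\[
\E\,Q^{-Jn\rho(y)}\leq Q^{K+1}E_J+Q^{-Jn(1-1/K)}\leq Q^{-(1-o(1))anJ}.
\]
In other words, $\E\,N^{-\beta_0\rho(y)}\leq|T|^{-(1-o(1))\beta_0}$, where $\beta_0=2J/n=1-a-O(1/n)$. The result follows by Jensen's inequality for $\beta\leq\beta_0$, and by monotonicity for $\beta_0<\beta\leq1-a$.
\end{proof}

\begin{prop}\label{p: sets}
For every $\eps>0$ there is $\alpha>0$ such that, for $n$ large, every non-empty $S\subseteq G$ has a non-empty subset $T$ with
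\[
r_T(\chi)\leq\chi(1)^{-(\kappa-\eps)\log|S|/\log|G|}\qquad\text{for all }\chi\in\Irr(G).
\]
Here $\kappa=1$ if $G$ is linear or unitary, or if $|S|\leq|G|^\alpha$; otherwise $\kappa=0.34$.
\end{prop}
\begin{proof}
We may assume that $\eps<1/10$, $|S|\geq2$ and $\chi\neq1$. Take $T$, $a$ and $y$ from Proposition~\ref{p: spread}, and write $\chi(1)=N^\delta$. It is enough to prove that $r_T(\chi)\leq\chi(1)^{-(\kappa-4\eps)a}$, since we can then replace $\eps$ by $\eps/6$. Note that $(1-\eps)\delta\leq\frac12$.

By Propositions~\ref{p: small} and \ref{p: glt}(2), there is $0<\rho_1<1$, depending only on $\eps$, such that
\[
|\chi(g)|/\chi(1)\leq\chi(1)^{-(1-\eps)\min\{\rho(g),\rho_1\}}\qquad\text{for all }g\in H.
\]
Put $\alpha=\rho_1/3$. Suppose first that $|S|\leq|G|^\alpha$, so that $a\leq\rho_1/2$. As $|T|\geq2$, Proposition~\ref{p: spread} gives
\[
\E\,N^{-\min\{\rho(y),\rho_1\}/2}\leq|T|^{-(1-\eps)/2}+N^{-\rho_1/2}\leq|T|^{-(1-2\eps)/2}.
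\]
Jensen's inequality, with exponent $2(1-\eps)\delta\leq1$, yields $r_T(\chi)\leq\chi(1)^{-(1-3\eps)a}$.

Now suppose that $|S|>|G|^\alpha$, so that $a\geq\alpha/2$. If $\delta>1-a$, then $\delta>\eps/2$, and \eqref{e: plancherel} gives
\[
r_T(\chi)\leq N^{1-a+o(1)}\chi(1)^{-2}\leq\chi(1)^{-1+o(1)},
\]
which suffices. So let $\delta\leq1-a$. By Corollary~\ref{c: linear} or Proposition~\ref{p: bilinear}, $\chi$ is a constituent of a character $\Theta$ of $H$ with $|\Theta(g)|\leq\chi(1)^{1-\kappa\rho(g)+\eps\alpha}$ for all $g$. Since $y$ is positive, $\E\,\chi(y)\leq\E\,\Theta(y)$. Applying Proposition~\ref{p: spread} with $\beta=(1-\eps)\kappa\delta$, we conclude that
\[
r_T(\chi)\leq\chi(1)^{\eps\alpha}\,\E\,N^{-\beta\rho(y)}\leq\chi(1)^{\eps\alpha-(1-\eps)^2\kappa a}\leq\chi(1)^{-(\kappa-4\eps)a}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{t: twelve}, \ref{t: sharp} and \ref{t: lower}}\label{s: proof}

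\begin{proof}[Proof of Theorems~\ref{t: twelve} and \ref{t: sharp}]
Put $\kappa=0.34$ for Theorem~\ref{t: twelve} and $\kappa=1$ for Theorem~\ref{t: sharp}. Let $c$ be the exponent in the statement to be proved, so that $\prod|S_i|\geq|G|^c$. Apply Proposition~\ref{p: sets} to each $S_i$, with a small parameter $\eps'$. We obtain sets $T_i\subseteq S_i$ such that
\[
r(\chi)=\prod_{i=1}^kr_{T_i}(\chi)\leq\chi(1)^{-(\kappa-\eps')c}\qquad\text{for all }\chi\in\Irr(G).
\]

In Theorem~\ref{t: twelve} we have $\kappa c=4.08$, and in Theorem~\ref{t: sharp}(1) we have $\kappa c=4+\eps$. Choose $\eps'$ so that $(\kappa-\eps')c>4$. By Proposition~\ref{p: standard}(3), $\sum_{\chi\neq1}\chi(1)^2r(\chi)^{1/2}=o(1)$, and Lemma~\ref{l: frobenius}(1) applies.

In Theorem~\ref{t: sharp}(2), choose $\eps'$ so that $(\kappa-\eps')c>2$. Then $\sum_{\chi\neq1}\chi(1)^2r(\chi)=o(1)$, and Lemma~\ref{l: frobenius}(2) applies.
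\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: lower}]
We may assume that $\eps<1$. Let $u\in H$ be a long root element, and let $C$ be the class of its image in $G$. Then $r=\rank(u-1)$ is $1$ or $2$, and $|C|=Q^{rn-O(1)}=|G|^{o(1)}$. If $kr=\sigma n+O(1)$, then $|C|^k=|G|^{2\sigma+o(1)}$. Moreover, each element of $C^k$ has a lift $x\in H$ with $\rank(x-1)\leq kr$.

For (1), take $\sigma=1-\eps/4$. Each such $x$ fixes pointwise a subspace of dimension $j=\lfloor\eps n/5\rfloor$. There are at most $4|\F|^{j(n-j)}$ subspaces of this dimension. By Lemma~\ref{l: witt}, the proportion of elements of $H$ that fix one of them pointwise is at most $Q^{-j^2/2+O(n)}$. Hence $|C^k|=o(|G|)$.

For (2), take $k=\lfloor(n-3)/r\rfloor$, and let $C_0$ be the class in $G$ of a regular unipotent element $g$. As $g$ has at most two Jordan blocks, its support is at least $n-2$, and $|C_0|=|G|^{1-o(1)}$ by Proposition~\ref{p: standard}(1). Every element of $C^k$ has support at most $n-3$, so $1\notin C_0C^k$. Yet $|C_0||C|^k=|G|^{3-o(1)}$.
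\end{proof}

\end{document}
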